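\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SCon}{\mathcal S}
\newcommand{\Prim}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\bc}{\mathbf c}
\newcommand{\ra}{\rightsquigarrow}
\DeclareMathOperator{\li}{li}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Asymptotic expansions for singularity visits]{Asymptotic expansions for singularity visits on translation surfaces}
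\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the prime closed geodesics of length less than $T$ that make exactly $n$ visits to the singularities of a translation surface. On every surface this count has an asymptotic expansion to all orders, uniformly for $n/T$ in compact subsets of the open interval of attainable ratios. In particular, Cantrell's local limit theorem extends to a complete Edgeworth series, and the prime geodesic theorem holds with a relative error smaller than every power of $T$. For almost every surface with at least two singularities, the error in these counts has size $\exp(-(\log T)^{3+o(1)})$, and the exponent $3$ is optimal. The main step is a Diophantine estimate for saddle connection lengths that needs no hypothesis on the surface.
\end{abstract}

\maketitle

\section{Introduction}

A non-zero holomorphic one-form $\omega$ on a compact Riemann surface $X$ defines a flat metric, and the pair $(X,\omega)$ is called a translation surface. The zeros of $\omega$ are the singularities of the metric, and the cone angle at each is a multiple of $2\pi$ that is at least $4\pi$. We always assume that there is a singularity. The straight segments that join singularities and meet none in between are the saddle connections. Their number grows quadratically with length \cite{Mas90,EM01,EMZ03}. Closed geodesics, which may bend at singularities, are much more numerous. Let $\Prim$ be the set of oriented prime closed geodesics made of saddle connections, and let $\Prim(T)$ consist of those with length $\ell(\gamma)<T$. Colognese and Pollicott \cite{ColP} proved that $\#\Prim(T)\sim e^{hT}/hT$ for some $h>0$.

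A geodesic $\gamma\in\Prim$ also has a combinatorial length $m(\gamma)$, the number of its visits to singularities. Cantrell and Pollicott \cite{CP25} compared the two lengths along geodesic paths and obtained a central limit theorem. Cantrell then proved the following local statement, in which $\mu_T$ is the uniform probability measure on $\Prim(T)$.

\begin{theorem}[\cite{Can26}]\label{thm:can}
There are $\Lambda,\sigma>0$ such that, with $u=(n-\Lambda T)/\sqrt T$ and $\varphi(u)=(2\pi\sigma^2)^{-1/2}e^{-u^2/2\sigma^2}$,
\[
\sqrt T\,\mu_T\{m(\gamma)=n\}=\varphi(u)+o(1)
\]
as $T\to\infty$, uniformly in $n$.
\end{theorem}

This gives no rate, and it is an asymptotic formula only when $n=\Lambda T+O(\sqrt T)$. Rates in problems of this kind usually depend on Diophantine assumptions \cite{Dol98,PS01,AP17,FL21}, and for sums of random variables with finitely many values Edgeworth expansions break down at a finite order \cite{DF23}. For translation surfaces, Colognese and Pollicott \cite[\S7]{ColP} remark that a Diophantine ratio of two lengths would give a relative error $O(T^{-\beta})$ in the prime geodesic theorem for some $\beta>0$, and that an exponentially small error is impossible.

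\subsection*{Main results}
We show that no Diophantine assumption is needed, at any order. Put
\[
B_n(T)=\#\{\gamma\in\Prim(T):m(\gamma)=n\},\qquad \Lambda_+=\sup_{\gamma\in\Prim}\frac{m(\gamma)}{\ell(\gamma)},
\]
so that $B_n(T)=0$ when $n/T\ge\Lambda_+$. For $r>0$ let
\[
P(r)=\lim_{n\to\infty}\frac1n\log\sum_{m(w)=n}e^{-r\ell(w)},
\]
where $w$ runs over closed paths of saddle connections (see Section~\ref{sec:prelim}). We will see that $P$ is real-analytic, that $P''>0$, and that each $x\in(0,\Lambda_+)$ determines a unique $r(x)>0$ with $P'(r(x))=-1/x$. Set $H(x)=r(x)+xP(r(x))$.

\begin{theorem}\label{thm:main}
For every translation surface with a singularity there are real-analytic functions $C_0,C_1,\dots$ on $(0,\Lambda_+)$ with the following property. For each $N\ge1$ and each compact $K\subset(0,\Lambda_+)$,
\[
B_n(T)=\frac{e^{TH(x)}}{T^{3/2}}\Bigg(\sum_{j=0}^{N-1}\frac{C_j(x)}{T^j}+O(T^{-N})\Bigg)
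\]
as $T\to\infty$, uniformly for $x=n/T\in K$. The first coefficient is
\[
C_0(x)=\frac1{r(x)\sqrt{2\pi x^3P''(r(x))}}.
\]
\end{theorem}

Formulae of this shape go back to Bahadur and Ranga Rao \cite{BR60}. For their analogues in hyperbolic dynamics see \cite{Lal87,BL98,Ana00}. Near $x=\Lambda$ we obtain the following strengthening of Theorem~\ref{thm:can}.

\begin{corollary}\label{cor:edge}
For every translation surface with a singularity there are polynomials $p_1,p_2,\dots$ such that, for each $N\ge1$ and uniformly in $n$,
\[
\sqrt T\,\mu_T\{m(\gamma)=n\}=\varphi(u)\Bigg(1+\sum_{j=1}^{N-1}\frac{p_j(u)}{T^{j/2}}\Bigg)+O(T^{-N/2}).
\]
Moreover
\[
p_1(u)=\frac{H'''(\Lambda)}6(u^3-3\sigma^2u)-\frac{\Lambda}{h\sigma^2}\,u .
\]
This polynomial is never zero, so the uniform error in Theorem~\ref{thm:can} has exact order $T^{-1/2}$ on every surface.
\end{corollary}

Our second theorem concerns the error that remains beyond all orders. Given $K$, fix a sufficiently small $\epsilon>0$, continue $P$ analytically, and put
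\[
\cM_n(T)=\frac1{2\pi in}\int_{r-i\epsilon}^{r+i\epsilon}e^{zT+nP(z)}\,\frac{dz}z,\qquad r=r(n/T).
\]
The series in Theorem~\ref{thm:main} is the saddle point expansion of this integral.

\begin{theorem}\label{thm:error}
Let $K\subset(0,\Lambda_+)$ be compact, and consider the estimates
\begin{equation}\label{eq:error}
B_n(T)=\cM_n(T)\big(1+O(e^{-cG(T)})\big),\qquad
\#\Prim(T)=\li(e^{hT})\big(1+O(e^{-cG(T)})\big),
\end{equation}
where $c>0$ depends on the surface and on $K$, and the first is uniform for $n/T\in K$.
\begin{enumerate}[label=(\roman*)]
\item On every surface, \eqref{eq:error} holds with $G(T)=\log T\,(\log\log T)^{1/3}$.
\item On Lebesgue almost every surface in any stratum with at least two singularities, \eqref{eq:error} holds with $G(T)=(\log T)^3/(\log\log T)^4$.
\item On every surface there is $C>0$ such that, for large $T$ and $n/T\in K$, at least $B_n(T)e^{-C(\log T)^3}$ of the geodesics counted by $B_n(T)$ have one and the same length, lying in $[T-1,T)$. Hence neither count has relative error $O(e^{-2C(\log T)^3})$, whatever continuous main term is used.
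\end{enumerate}
\end{theorem}

Part (ii) includes the principal stratum in every genus. In that generality (ii) and (iii) match up to powers of $\log\log T$. We do not know whether (ii) holds for every surface, or for almost every surface with a single singularity. We also do not treat ratios $n/T$ that tend to $0$ or to $\Lambda_+$.

\subsection*{Outline of the proof}
We use the coding of \cite{ColP,CP25} and, as in \cite{Can26}, express the Fourier transform of the count through an operator indexed by saddle connections. What is new is control of this operator at high frequencies $\tau$. This amounts to showing that the numbers $\tau(\ell(s)-\ell(s'))$, for saddle connections $s,s'$ of length $o(\log\tau)$, cannot all be very close to integers.

On an arbitrary surface we use the saddle connections crossing one cylinder, whose lengths are proportional to $\sqrt{(j+a)^2+b^2}$. The argument combines finite differences, as in the theory of almost integer-valued functions of P\'olya, Gel'fond and Pisot (see \cite{Wal20}), with an auxiliary polynomial and a zero estimate by translation, as in transcendence theory (compare \cite{Roy10}). On a typical surface we use quadratically many saddle connections at once. Here we adapt a covering argument of Kleinbock and Margulis \cite{KM98}. It applies because a linear combination of about $q^2$ suitable length functions vanishes to order only $O(q)$ in period coordinates.

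Section~\ref{sec:prelim} sets up the coding, and Section~\ref{sec:dio} proves the two Diophantine estimates. Section~\ref{sec:spectral} turns them into spectral bounds, from which Section~\ref{sec:deduce} derives the theorems. The appendix identifies the constants. The letters $c,C$ denote positive constants that may change from line to line, and $\|y\|$ is the distance from $y\in\R$ to $\Z$.

\section{Preliminaries: geometry and coding}\label{sec:prelim}

\subsection{Translation surfaces}
Let $\SCon$ be the set of oriented saddle connections. Write $s\ra s'$ if $s'$ starts where $s$ ends and both angles between them there are at least $\pi$. A \emph{path} is a string $w=(s_1,\dots,s_n)$ with $s_j\ra s_{j+1}$ for $j<n$, and it is \emph{closed} if also $s_n\ra s_1$. We set $m(w)=n$ and $\ell(w)=\sum_j\ell(s_j)$. The elements of $\Prim$ are the closed paths that are not proper powers, taken up to cyclic rotation. We use the following known facts.

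\begin{proposition}\label{prop:geo}
On every translation surface with a singularity:
\begin{enumerate}[label=(\roman*)]
\item there are $O(R^2)$ saddle connections of length at most $R$ \cite{Mas90};
\item there are cylinders of closed regular geodesics in infinitely many directions \cite{Mas86};
\item any $s,s'\in\SCon$ are the first and last terms of a path of length at most $\ell(s)+\ell(s')+C$ \cite[\S4]{CP25};
\item the numbers $m(w)$, for closed paths $w$, have greatest common divisor $1$ \cite[\S2]{Can26}.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{lem:join}
There are $p\ge1$ and $C>0$ such that any $s,s'\in\SCon$ are joined by a path $(s,s_1,\dots,s_{p-1},s')$ with $\sum_j\ell(s_j)\le C$.
\end{lemma}

\begin{proof}
Fix $s_*\in\SCon$. By (iii) we can pass from $s$ to $s_*$, and then to $s'$, through boundedly many saddle connections of bounded length. By (iii) and (iv) there are closed paths through $s_*$ with any sufficiently large number of terms. Inserting one of finitely many such paths makes the number of steps equal to a fixed $p$.
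\end{proof}

\subsection{Close pairs}
We call $s,s'\in\SCon$ a \emph{close pair} if they leave the same singularity at an angle at most $\pi$ from each other, and also arrive at the same singularity at an angle at most $\pi$ from each other. Such saddle connections can be exchanged inside a path.

\begin{lemma}\label{lem:close}
There is a finite set $F\subset\SCon$ such that every close pair $s,s'$ satisfies $e\ra s\ra e'$ and $e\ra s'\ra e'$ for some $e,e'\in F$.
\end{lemma}

\begin{proof}
Let $F$ be the set of oriented edges of a triangulation by saddle connections. The circle of directions at a singularity has length at least $4\pi$, and the edges cut it into arcs shorter than $\pi$. Given two directions at most $\pi$ apart, the directions at distance at least $\pi$ from both include a closed arc of length $\pi$. This arc contains an edge. Apply this at both ends of the pair.
\end{proof}

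\begin{definition}\label{def:adm}
An eventually increasing function $E$ is \emph{admissible} for $(X,\omega)$ if there are $\kappa,\tau_0>0$ with the following property. For all large integers $L$ and all $\tau\in[\tau_0,e^{E(L)}]$, there is a close pair $s,s'$ with
\[
\ell(s),\ell(s')\le\kappa L\qquad\text{and}\qquad\|\tau(\ell(s)-\ell(s'))\|\ge e^{-\kappa L}.
\]
\end{definition}

An admissible function $E$ will give a relative error of about $\exp(-E(c\log T)/2)$. Expansions to all orders therefore require $E(L)/L\to\infty$.

\section{Diophantine properties of saddle connection lengths}\label{sec:dio}

\subsection{Every surface}

\begin{proposition}\label{prop:hyp}
Let $0\le a<1$, $0<b\le1$ and $f(x)=\sqrt{(x+a)^2+b^2}$. There is $A_0$ such that, if $L$ is a large integer and
\[
\tau=e^{AL},\qquad A_0\le A\le\tfrac1{20}(\log L)^{1/3},
\]
then $\|\tau(f(j)-f(L))\|>e^{-8L}$ for some integer $j\in[L,2L]$.
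\end{proposition}

\begin{proof}
Suppose not, and let $g(j)$ be the integer nearest to $\tau(f(j)-f(L))$. Assuming that $A\ge4$ and that $L$ is large, we will bound $A$ in terms of $a$ and $b$.

\medskip\noindent\textit{Step 1: an integral formula.}
The Stieltjes transform of the semicircle law gives, for $x>0$,
\[
f(x)=x+a+\int\frac{d\nu(u)}{x-u},
\]
where $\nu$ is the measure $\pi^{-1}\sqrt{b^2-y^2}\,dy$ on the segment $u=-a+iy$, $|y|\le b$. This segment lies in $|u|\le2$, and $\nu$ has mass $b^2/2\le1/2$. The functional
\[
\cD(\Phi)=\sum_{j=0}^L(-1)^j\binom Lj\Phi(L+j)
\]
annihilates polynomials of degree less than $L$, and it sends $x\mapsto1/(x-u)$ to
\[
\psi(u)=\frac{L!}{\prod_{j=0}^L(L+j-u)}.
\]
On the segment we have $e^{-2L}\le|\psi|\le1$ and $|\arg\psi|\le\sum_{j=0}^L(L+j)^{-1}\le1$. Hence $\re\psi\ge\frac12e^{-2L}$ there.

Let $\Phi$ be a polynomial of degree at most $L-2$. Since $(\Phi(x)-\Phi(u))/(x-u)$ is a polynomial in $x$, we have $\cD\big(\Phi\cdot(f-f(L))\big)=\int\Phi\psi\,d\nu$. As $2^Le^{-8L}\le\frac12e^{-7L}$, it follows that
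\begin{equation}\label{eq:basic}
\Big|\cD(\Phi g)-\tau\int\Phi\psi\,d\nu\Big|\le\tfrac12e^{-7L}\max_{[L,2L]}|\Phi|.
\end{equation}

Call a non-zero $\Phi\in\C[x]$ of degree at most $L/3$ \emph{null} if $\cD(\Phi Ug)=0$ for every polynomial $U$ with $\deg(\Phi U)\le L-2$. We claim that a non-zero integer-valued polynomial $\Phi$ of degree at most $L/3$ is null provided that
\begin{equation}\label{eq:null}
|\Phi|\le e^{4L}\ \text{ on }[L,2L],\qquad|\Phi|\le\tau^{-2}\ \text{ on }|u|\le2 .
\end{equation}
It suffices to test $U=\binom xk$. For $k\le L$ and $|z|\le3L$ we have $|\binom zk|\le2^{4L}\le e^{3L}$. So by \eqref{eq:basic} the integer $\cD(\Phi Ug)$ has modulus at most $\frac12\tau^{-1}e^{3L}+\frac12<1$, and it vanishes.

\medskip\noindent\textit{Step 2: auxiliary polynomials.}
Suppose that $e^{75A^2}\le W\le L/2$. We construct a non-zero integer-valued polynomial $\Phi_W$ with
\begin{equation}\label{eq:aux}
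\begin{gathered}
\deg\Phi_W\le\frac{25A^2L}{\log W}\le\frac L3,\\
|\Phi_W|\le e^{4L}\ \text{ on }|z|\le3L,\qquad|\Phi_W|\le\tau^{-2}\ \text{ on }|z|\le L/W .
\end{gathered}
\end{equation}
Put $d=\lfloor25A^2L/\log W\rfloor$ and $m=\lceil4AL/\log W\rceil$, so that $d+1>5Am$. Any $\Phi=\sum_{k\le d}c_k\binom zk$ with integers $|c_k|\le e^L$ is bounded by $e^{4L}$ on $|z|\le3L$. If we write $\Phi(z)=\sum_i\phi_i(z/L)^i$, then $\phi_i\in[-e^{4L},e^{4L}]$ by Cauchy's estimate.

There are more than $e^{L(d+1)}$ such polynomials with all $c_k\ge0$. The vector $(\phi_0,\dots,\phi_{m-1})$ lies in one of at most $e^{5ALm}$ cubes of side $e^{-3AL}$. So two of the polynomials share a cube, and we let $\Phi_W$ be their difference. On $|z|\le L/W$,
\[
|\Phi_W|\le2e^{-3AL}+2e^{4L}W^{-m}\le e^{-2AL},
\]
which proves \eqref{eq:aux}. In particular $\Phi_W$ is null.

\medskip\noindent\textit{Step 3: a common divisor.}
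Let $Q$ be a monic null polynomial of least degree $k$. Taking $W=L/2$ in Step 2 gives
\begin{equation}\label{eq:deg}
k\le\frac{26A^2L}{\log L}.
\end{equation}
Let $\Phi$ be any null polynomial. A multiple of $\gcd(Q,\Phi)$ of degree at most $L-2$ can be written as $QU_1+\Phi U_2$ with $\deg U_2<k$. Both summands then have degree at most $L-2$. Thus $\gcd(Q,\Phi)$ is null, and by minimality $Q$ divides $\Phi$.

\medskip\noindent\textit{Step 4: the roots of $Q$ are spread out.}
From now on take $W=e^{75A^2}$, which is at most $\sqrt L$. For each integer $t\in[0,L/W-2]$, the translate $\Phi_W(x+t)$ satisfies \eqref{eq:null}, so it is divisible by $Q$. There are at least $L/(3W)$ such $t$.

Suppose that a strip $\{x_0\le\re z<x_0+1\}$ contains $j$ roots of $Q$, counted with multiplicity. Then each of its translates by these $t$ contains at least $j$ roots of $\Phi_W$. The translates are disjoint and $\deg\Phi_W\le L/3$, so $j\le W$. Listing the roots $\alpha_1,\dots,\alpha_k$ of $Q$ by increasing modulus, we get $i\le2W(1+|\alpha_i|)$. Therefore
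\begin{equation}\label{eq:spread}
\prod_{i=1}^k\frac{3L+|\alpha_i|}{1+|\alpha_i|}\le\prod_{i=1}^k\frac{7WL}i\le(7W)^ke^L .
\end{equation}

\medskip\noindent\textit{Step 5: positivity.}
The polynomial $Q^*(x)=\prod_i(-2a-x-\overline{\alpha_i})$ equals $\overline Q$ on the support of $\nu$. Since $Q$ is null, $\cD(QQ^*g)=0$. So \eqref{eq:basic} and the lower bound for $\re\psi$ give
\[
\tfrac12e^{-2L}\,\tau\int|Q|^2\,d\nu\le\max_{[L,2L]}|QQ^*|\le\prod_i(3L+|\alpha_i|)^2 .
\]
Let $\bar\nu$ be $\nu$ normalised to have mass one. The function
\[
\alpha\mapsto\int\log|u-\alpha|\,d\bar\nu(u)-\log(1+|\alpha|)
\]
is continuous on $\C$ and tends to $0$ at infinity, so it is bounded below. Jensen's inequality now yields $\int|Q|^2d\nu\ge e^{-CL}\prod_i(1+|\alpha_i|)^2$. Combining these bounds with \eqref{eq:spread} and \eqref{eq:deg},
\[
AL=\log\tau\le CL+2k\log W\le CL+\frac{3900A^4L}{\log L}\le CL+\frac{AL}2 .
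\]
Thus $A\le2C$, where $C$ depends only on $a$ and $b$. Take $A_0=2C+4$.
\end{proof}

\begin{theorem}\label{thm:every}
The function $E(L)=\frac1{21}L(\log L)^{1/3}$ is admissible for every translation surface with a singularity.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:geo}(i) and (ii) there are maximal cylinders of arbitrarily large circumference. Their areas are bounded, so we can choose one with circumference $l$ and height $bl$, where $0<b\le1$. Pick a singular point on each of its two boundary components. The segments across the cylinder joining these points are saddle connections $s_j$, $j\in\Z$, with $\ell(s_j)=l\,f(j)$ for a suitable $a\in[0,1)$. Any two of them form a close pair.

Let $L$ and $\tau_0$ be large, and let $\tau_0\le\tau\le e^{E(L)}$. Put $L'=\min(L,\lfloor\log(\tau l)/A_0\rfloor)$. Then $A=\log(\tau l)/L'$ lies between $A_0$ and $\frac1{20}(\log L')^{1/3}$. Proposition~\ref{prop:hyp}, applied to $\tau l$ and $L'$, gives $j\in[L',2L']$ with $\|\tau(\ell(s_j)-\ell(s_{L'}))\|>e^{-8L}$.
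\end{proof}

\subsection{Almost every surface}

\begin{theorem}\label{thm:ae}
For almost every surface in a stratum with at least two singularities, $E(L)=cL^3/(\log L)^4$ is admissible for some $c>0$.
\end{theorem}

The statement is local. Fix a surface in the stratum and a triangulation by saddle connections, and identify the integral homology relative to the singularities with $\Z^D$. Nearby surfaces $X_\xi$ are obtained by deforming the triangles. They are parametrised by their periods $\xi\in\C^D=\R^{2D}$ near a point $\xi_0$, and a class $v$ has holonomy $v\cdot\xi$. Put $\ell_v(\xi)=|v\cdot\xi|$, and use the maximum norm $|\cdot|$ on integer vectors. We write $B$ for Euclidean balls in $\R^{2D}$ and $B_\C$ for those in its complexification.

Uniformly near $\xi_0$, a saddle connection of length $\ell$ crosses $O(\ell)$ triangles, so its class satisfies $|v|\le C\ell$. Fix a small $\rho>0$ and let $\cU=B(\xi_0,\rho)$. If $v$ is the class of a saddle connection on some $X_\xi$ with $\xi\in\cU$, then $\ell_v(\xi_0)\ge c|v|$. Hence $\ell_v$ extends holomorphically to $B_\C(\xi_0,6\rho)$, where it has no zeros and is $O(|v|)$.

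A saddle connection that is not an edge starts inside one corner of a triangle and ends inside another. We call this ordered pair of corners its \emph{type}. Two saddle connections of the same type form a close pair and have different classes. We use only types whose corners lie at \emph{distinct} singularities. For such a type, the coefficient of the terminal singularity in $\partial v$ is an integer linear form $\beta$, and $\beta(v)=1$ for all classes of that type.

For $q\ge1$ and such a type $\mathbf t$, let $V(\xi,q,\mathbf t)$ be the set of classes of saddle connections on $X_\xi$ of type $\mathbf t$ that cross at most $q$ triangles. These classes have norm at most $C_1q$, for a fixed integer $C_1$.

\begin{lemma}\label{lem:sets}
There is a subset $\cU'\subset\cU$ of full measure such that:
\begin{enumerate}[label=(\roman*)]
\item for $\xi\in\cU'$ and all large $q$, some type has $\#V(\xi,q,\mathbf t)\ge cq^2$;
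\item for $q\ge2$, the family $\mathcal V_q$ of all sets $V(\xi,q,\mathbf t)$ with $\xi\in\cU'$ has at most $q^C$ members.
\end{enumerate}
\end{lemma}

\begin{proof}
On almost every surface, the number of saddle connections of length at most $R$ joining distinct singularities is asymptotic to a positive multiple of $R^2$ \cite{EM01,EMZ03}. There are finitely many types, so (i) follows.

For (ii), develop a strip of at most $q$ triangles into the plane with its first vertex at $0$. Its vertices lie at points $v\cdot\xi$, where the classes $v$ are independent of $\xi$ and have norm $O(q)$. The strip carries a saddle connection from its first vertex to its last exactly when its left vertices lie strictly to the left of the line through these two, and its right vertices strictly to the right. So $V(\xi,q,\mathbf t)$ is determined by $\mathbf t$ and the signs of the $O(q^{2D})$ quadratic polynomials $\im\big((\overline{v\cdot\xi})(v'\cdot\xi)\big)$ with $|v|,|v'|=O(q)$. Remove from $\cU$ the zero sets of those that are not identically zero. By Warren's theorem \cite{War68}, $n$ quadratic polynomials on $\R^{2D}$ realise $O(n^{2D})$ patterns of non-zero signs.
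\end{proof}

For $V\in\mathcal V_q$ and $\bc\in\Z^V$ put $\phi_\bc=\sum_{v\in V}c_v\ell_v$. The next lemma is where we need two singularities.

\begin{lemma}\label{lem:order}
For large $q$, all $V\in\mathcal V_q$, all $\bc\in\Z^V$ and all $\xi\in\cU$,
\[
\sup_{B(\xi,\rho)}|\phi_\bc|\ge q^{-Cq}|\bc| .
\]
\end{lemma}

\begin{proof}
Choose $w\in V$ with $|c_w|=|\bc|$, and define
\[
\Pi(y)=\prod_{i=1}^D\ \prod_{\substack{|j|\le C_1q\\ j\ne w_i}}\big(y_i-j\beta(y)\big).
\]
This polynomial is homogeneous of degree $m=2DC_1q$. Since $\beta=1$ on $V$, it vanishes on $V\setminus\{w\}$, and $|\Pi(w)|\ge1$. Let $\partial=(\partial/\partial\xi_1,\dots,\partial/\partial\xi_D)$ be the Wirtinger derivatives. From $\ell_v^2=(v\cdot\xi)\overline{(v\cdot\xi)}$ we obtain
\[
\Pi(\partial)\ell_v=\tfrac12\big(\tfrac12-1\big)\cdots\big(\tfrac12-m+1\big)\,\frac{\Pi(v)\,\ell_v}{(v\cdot\xi)^m}.
\]
The numerical factor has modulus at least $1/4$. Therefore $|\Pi(\partial)\phi_\bc(\xi)|\ge(Cq)^{-m}|\bc|$.

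Let $\mathcal T$ be the Taylor polynomial of $\phi_\bc$ at $\xi$ of degree $q^2\ge m$. On $B_\C(\xi,5\rho)$ the function $\phi_\bc$ is holomorphic and $O(q^{D+1}|\bc|)$. So $|\phi_\bc-\mathcal T|\le e^{-q^2}|\bc|$ on $B(\xi,\rho)$. The operator $\Pi(\partial)$ is a product of $m$ first order operators with coefficients $O(q)$. Markov's inequality for polynomials, used on a cube centred at $\xi$ inside $B(\xi,\rho)$, gives
\[
|\Pi(\partial)\phi_\bc(\xi)|=|\Pi(\partial)\mathcal T(\xi)|\le(Cq^5)^m\sup_{B(\xi,\rho)}|\mathcal T| .
\]
The lemma follows by comparing the two bounds.
\end{proof}

We now use Brudnyi's Remez-type inequality \cite[Theorem 1.2]{Bru99}, in the following form. Let $\phi$ be holomorphic and bounded on $B_\C(\xi_0,6\rho)$, and suppose that its supremum there is at most $e^d$ times its supremum on $B_\C(\xi_0,3\rho)$. Then for every real ball $B$ of radius at most $\rho$ centred in $\cU$, and every measurable $S\subset B$,
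\[
\sup_B|\phi|\le\Big(\frac{C\vol B}{\vol S}\Big)^{Cd}\sup_S|\phi|,
\]
where $C$ depends only on $D$. By Lemma~\ref{lem:order} this applies to $\phi_\bc$, for $\bc\ne0$, with $d=Cq\log q$. Thus
\begin{equation}\label{eq:remez}
\vol\Big\{y\in B:|\phi_\bc(y)|\le e^{-L}\sup_B|\phi_\bc|\Big\}\le Ce^{-L/(Cq\log q)}\vol B .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:ae}]
Let $L$ be large and put $q=\lfloor\eta L/(\log L)^2\rfloor$, where $\eta>0$ is a small constant. Take $V\in\mathcal V_q$, let $N=\#V$, and let $1\le k\le N-3$. Say that $\bc\in\Z^V$ is \emph{allowed} if $\bc\ne0$, $\sum_vc_v=0$ and $|\bc|\le e^L$. Let $S$ be the set of $\xi\in\cU$ for which no allowed $\bc$ satisfies
\begin{equation}\label{eq:scale}
e^{-(k+1)L}\le|\phi_\bc(\xi)|\le e^{-kL}.
\end{equation}
We estimate the volume of $S$.

Fix $\xi\in S$. There are more than $e^{NL}$ integer vectors in $[0,e^L]^V$. Sort them by the value of $\sum_vc_v$ and by the half-open interval of length $e^{-kL}$ that contains $\phi_\bc(\xi)$. There are at most $e^{(k+3)L}$ classes. Taking a difference, we find an allowed $\bc$ with $|\phi_\bc(\xi)|<e^{-kL}$. On the other hand, $\sup_{B(\xi,\rho)}|\phi_\bc|>e^{-L}$ by Lemma~\ref{lem:order}. So there is a ball $B_\xi$ centred at $\xi$, of radius less than $\rho$, with $\sup_{B_\xi}|\phi_\bc|=e^{-kL}$.

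By the definition of $S$, we have $|\phi_\bc|<e^{-(k+1)L}$ throughout $S\cap B_\xi$. Hence \eqref{eq:remez} gives
\[
\vol(S\cap B_\xi)\le CL^{-1/(C\eta)}\vol B_\xi .
\]
The Besicovitch covering theorem then shows that $\vol S\le CL^{-1/(C\eta)}$.

For each $L$ there are at most $L^C$ pairs $(V,k)$, with $C$ independent of $\eta$. Choose $\eta$ small enough that the total volume is summable in $L$. By the Borel--Cantelli lemma, for almost every $\xi$ and all large $L$, every pair $(V,k)$ has an allowed solution of \eqref{eq:scale}.

Fix such a $\xi\in\cU'$, and use Lemma~\ref{lem:sets}(i) to choose $V=V(\xi,q,\mathbf t)$ with $N\ge cq^2$. Given $1\le\tau\le e^{(N-4)L}$, let $k$ be the least positive integer with $\tau e^{-kL}\le1/2$. Then $k\le N-3$, and a solution of \eqref{eq:scale} satisfies $\frac12e^{-2L}\le|\tau\phi_\bc(\xi)|\le\frac12$. For any $v_0\in V$ we have $\phi_\bc=\sum_vc_v(\ell_v-\ell_{v_0})$. So some $v\in V$ satisfies
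\[
\|\tau(\ell_v(\xi)-\ell_{v_0}(\xi))\|\ge\frac{e^{-3L}}{2N}\ge e^{-4L}.
\]
The corresponding saddle connections form a close pair and have length $O(q)$. Finally, $(N-4)L\ge cL^3/(\log L)^4$.
\end{proof}

\section{A transfer operator and its spectral data}\label{sec:spectral}

For $\re z>0$ define
\[
Z_n(z)=\sum_{\substack{w\text{ closed}\\ m(w)=n}}e^{-z\ell(w)},\qquad
(M_zg)(s)=\sum_{s':\,s\ra s'}e^{-z\ell(s')}g(s')\quad(g\in\ell^\infty(\SCon)).
\]
The operator $M_z$ comes from \cite{ColP}, and it is formally conjugate to the trace-class operator of \cite{Can26}. By Proposition~\ref{prop:geo}(i) it is a norm limit of finite rank operators and depends holomorphically on $z$. If $\chi_s$ is the indicator function of $\{s':s'\ra s\}$, then
\begin{equation}\label{eq:trace}
Z_n(z)=\sum_se^{-z\ell(s)}(M_z^{n-1}\chi_s)(s).
\end{equation}
The term with index $s$ counts the closed paths that begin with $s$.

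From now on $I\subset(0,\infty)$ is a compact interval, and all constants are uniform for $r\in I$. By Lemma~\ref{lem:join}, the matrix entries of $M_r^p$ satisfy
\begin{equation}\label{eq:rankone}
ce^{-r\ell(s')}\le M_r^p(s,s')\le Ce^{-r\ell(s')} .
\end{equation}
Thus $M_r^p$ is compact and maps non-zero non-negative functions into the interior of the positive cone. By the strong Krein--Rutman theorem \cite[Theorem 19.3]{Dei85}, the spectral radius $\lambda(r)$ of $M_r$ is an algebraically simple eigenvalue, and the rest of the spectrum lies in a smaller disc. By \eqref{eq:rankone}, the positive eigenfunction $u_r$ can be normalised so that $c\le u_r\le1$. Consequently
\begin{equation}\label{eq:trivial}
\|M_{r+it}^n\|_{\rm op}\le C\lambda(r)^n,\qquad|Z_n(r+it)|\le C\lambda(r)^n\qquad(t\in\R).
\end{equation}

\begin{lemma}\label{lem:contract}
For every close pair $s,s'$, all $r\in I$, all $\tau\in\R$ and all $n\ge1$,
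\[
\|M_{r+2\pi i\tau}^n\|_{\rm op}\le C\lambda(r)^ne^{-c\Delta n},\qquad
\Delta=e^{-r\max(\ell(s),\ell(s'))}\,\|\tau(\ell(s)-\ell(s'))\|^2 .
\]
The constants do not depend on the pair.
\end{lemma}

\begin{proof}
Put $z=r+2\pi i\tau$ and $y=\tau(\ell(s)-\ell(s'))$, and take $e,e'$ from Lemma~\ref{lem:close}. Given $s_0\in\SCon$, join it to $e$ by Lemma~\ref{lem:join}, and continue either by $s,e'$ or by $s',e'$. This gives two terms in the sum defining $M_z^{p+2}(s_0,e')$. Both have modulus at least $\delta=ce^{-r\max(\ell(s),\ell(s'))}$, and their arguments differ by $2\pi y$. The modulus of their sum falls short of the sum of their moduli by at least $2\delta(1-|\cos\pi y|)\ge8\delta\|y\|^2$. Hence
\[
\sum_{s''}|M_z^{p+2}(s_0,s'')|\,u_r(s'')\le(1-c\Delta)\lambda(r)^{p+2}u_r(s_0)
\]
for every $s_0$. Now iterate in the equivalent norm $\sup|g|/u_r$.
\end{proof}

\begin{proposition}\label{prop:low}
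We have $P=\log\lambda$ and $P''>0$ on $(0,\infty)$, and $\lambda$ extends holomorphically to a neighbourhood of $I$. There are $\epsilon>0$ and $\theta<1$ such that, for $r\in I$ and $|t|\le\epsilon$,
\[
Z_n(r+it)=\lambda(r+it)^n+O(\theta^n\lambda(r)^n),\qquad|\lambda(r+it)|\le\lambda(r)e^{-ct^2}.
\]
\end{proposition}

\begin{proof}
Let $z=r+it$ with $t$ small. Analytic perturbation theory \cite[Chapter VII]{Kato} gives a holomorphic simple eigenvalue $\lambda(z)$, an eigenfunction $u_z$ and a functional $\psi_z$ with $\psi_z(u_z)=1$, such that
\[
M_z^ng=\lambda(z)^n\psi_z(g)u_z+O\big(\theta^n\lambda(r)^n\sup|g|\big).
\]
Since $\sum_se^{-z\ell(s)}u_z(s)\chi_s=M_zu_z=\lambda(z)u_z$, substituting into \eqref{eq:trace} gives the first estimate. It also shows that $P=\log\lambda$. The second estimate follows from Lemma~\ref{lem:contract}, applied to a fixed close pair with different lengths. Comparing it with the Taylor expansion of $\re P(r+it)$ shows that $P''(r)>0$.
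\end{proof}

For the rest of the paper, $E$ is the admissible function from Theorem~\ref{thm:every} or Theorem~\ref{thm:ae}, and $G$ is the corresponding function in Theorem~\ref{thm:error}. For a small $c_0>0$ depending on $I$, put $Y_n=\exp E(\lfloor c_0\log n\rfloor)$. Then $\log Y_n\asymp G(n)$.

\begin{lemma}\label{lem:high}
For each $\epsilon>0$ and all large $n$,
\[
|Z_n(r+it)|\le C\lambda(r)^ne^{-\sqrt n}\qquad(r\in I,\ \epsilon\le|t|\le Y_n).
\]
\end{lemma}

\begin{proof}
Put $\tau=|t|/2\pi$. By \eqref{eq:trace} and Lemma~\ref{lem:contract}, it suffices to find a close pair with $\Delta\ge n^{-1/4}$. If $\tau\ge\tau_0$, Definition~\ref{def:adm} with $L=\lfloor c_0\log n\rfloor$ gives $\Delta\ge e^{-(r+2)\kappa L}$. This is at least $n^{-1/4}$ when $c_0$ is small.

For any $\tau>0$, some close pair has $\tau(\ell(s)-\ell(s'))\notin\Z$, since otherwise a large integer multiple of $\tau$ would contradict admissibility. By compactness, finitely many pairs give $\Delta\ge c$ throughout $\epsilon/2\pi\le\tau\le\tau_0$.
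\end{proof}

\section{Deducing the asymptotic expansions}\label{sec:deduce}

Let $A_n(T)$ be the number of closed paths $w$ with $m(w)=n$ and $\ell(w)<T$. By \eqref{eq:trivial},
\begin{equation}\label{eq:chernoff}
B_n(T)\le A_n(T)\le e^{rT}Z_n(r)\le Ce^{rT}\lambda(r)^n .
\end{equation}
The difference $A_n(T)-nB_n(T)$ counts proper powers, so it is at most the sum of $A_{n/d}(T/d)$ over the divisors $d\ge2$ of $n$. Hence, whenever $e^{rT}\lambda(r)^n\ge1$,
\begin{equation}\label{eq:prime}
B_n(T)=\frac{A_n(T)}n+O\big((e^{rT}\lambda(r)^n)^{1/2}\big).
\end{equation}

\begin{proposition}\label{prop:count}
For every sufficiently small $\epsilon>0$, uniformly for $r\in I$ and $T>0$, as $n\to\infty$,
\[
A_n(T)=\frac1{2\pi i}\int_{r-i\epsilon}^{r+i\epsilon}e^{zT}\lambda(z)^n\,\frac{dz}z+O\big(e^{rT}\lambda(r)^nY_n^{-1/2}\big).
\]
\end{proposition}

\begin{proof}
By monotonicity, $A_n(T)$ lies between the two averages obtained by taking $\eta=\pm Y_n^{-1/2}$ in the Perron formula
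\[
\frac1\eta\int_T^{T+\eta}A_n(y)\,dy=\frac1{2\pi i}\int_{\re z=r}Z_n(z)\,e^{zT}\,\frac{e^{\eta z}-1}{\eta z}\,\frac{dz}z .
\]
The factor $(e^{\eta z}-1)/(\eta z)$ is $O(\min(1,|\eta z|^{-1}))$, and it is $1+O(|\eta|)$ for bounded $z$. Write $z=r+it$, and measure errors in units of $e^{rT}\lambda(r)^n$. By Proposition~\ref{prop:low}, the range $|t|\le\epsilon$ gives the main term with error $O(|\eta|+\theta^n)$. By Lemma~\ref{lem:high}, the range $\epsilon\le|t|\le Y_n$ contributes $O(e^{-\sqrt n}\log Y_n)$. By \eqref{eq:trivial}, the remaining range contributes $O(1/(|\eta|Y_n))$. Each of these is $O(Y_n^{-1/2})$.
\end{proof}

\subsection{Concluding the proofs}
We use the elementary properties of $P$ and $H$ collected in Lemma~\ref{lem:const}.

\begin{proof}[Proof of Theorem~\ref{thm:main} and of the first formula in \eqref{eq:error}]
Let $I$ contain $r(K)$. For $x=n/T\in K$ put $r=r(x)$. Then $e^{rT}\lambda(r)^n=e^{TH(x)}$, and $H(x)\ge c$. Proposition~\ref{prop:count} and \eqref{eq:prime} give
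\begin{equation}\label{eq:BM}
B_n(T)=\cM_n(T)+O\big(e^{TH(x)-cG(T)}\big).
\end{equation}
Since $T=-nP'(r)$, we have
\[
\cM_n(T)=\frac{e^{TH(x)}}{2\pi n}\int_{-\epsilon}^{\epsilon}\exp\Big(n\big(P(r+it)-P(r)-itP'(r)\big)\Big)\frac{dt}{r+it}.
\]
The integrand is $O(e^{-cnt^2})$, so the range $|t|\ge n^{-1/2}\log n$ contributes less than any power of $n$. In the remaining range put $t=y/\sqrt n$. By Taylor's theorem the integrand is
\[
e^{-P''(r)y^2/2}\Bigg(\sum_{j=0}^{2N-1}\frac{R_j(r,y)}{n^{j/2}}+O\bigg(\frac{(1+|y|)^{6N}}{n^N}\bigg)\Bigg).
\]
Here $R_0=1/r$, and $R_j$ is a polynomial in $y$ with the parity of $j$, whose coefficients are polynomials in $1/r$ and the derivatives of $P$ at $r$. The odd terms integrate to zero. Integrating the even terms and substituting $n=xT$ gives the expansion of Theorem~\ref{thm:main} for $\cM_n(T)$, with analytic coefficients and the stated $C_0$.

By Theorem~\ref{thm:every}, on every surface we may take $G$ with $G(T)/\log T\to\infty$. So \eqref{eq:BM} transfers the expansion to $B_n(T)$. As $\cM_n(T)\asymp e^{TH(x)}T^{-3/2}$, it also gives the first formula in \eqref{eq:error}, in both cases (i) and (ii).
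\end{proof}

\begin{proof}[Proof of the second formula in \eqref{eq:error}]
Let $h$ be the unique zero of $P$. The formula we prove shows that it is the growth rate of the introduction. Choose $\epsilon$ small, and then $\eta\in(0,\epsilon)$ small. We can arrange that $(1-\lambda(z))/(z-h)$ has no zeros in the rectangle $|\re z-h|\le\eta$, $|\im z|\le\epsilon$. By Proposition~\ref{prop:low} we can also arrange that $|\lambda|\le\theta_1<1$ on the path $\Gamma$ formed by its bottom, right and top sides, oriented anticlockwise. Put
\[
J_n=\frac1{2\pi in}\int_\Gamma e^{zT}\lambda(z)^n\,\frac{dz}z ,
\]
and let $\delta>0$ be small. We compare $B_n(T)$ with $J_n$ in three ranges.

If $\delta T\le n\le T/\delta$, then $B_n(T)=J_n+O(e^{hT-cG(T)})$. This follows from \eqref{eq:prime} and Proposition~\ref{prop:count} with $r=h$, because replacing the vertical segment by $\Gamma$ changes the integral by $O(e^{hT}\theta_1^n)$.

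If $n<\delta T$, then $B_n(T)$ and $J_n$ are both $O(e^{(h-\eta)T}\lambda(h-\eta)^{\delta T})$. For $B_n(T)$ this is \eqref{eq:chernoff}, and for $J_n$ we move $\Gamma$ to the left side of the rectangle.

If $n>T/\delta$, then $B_n(T)=0$ and $J_n=O(e^{(h+\eta)T}\theta_1^n)$.

For small $\delta$ the last two ranges contribute $O(e^{(h-c)T})$ in total. Summing over $n$,
\[
\#\Prim(T)=-\frac1{2\pi i}\int_\Gamma\log(1-\lambda(z))\,e^{zT}\,\frac{dz}z+O(e^{hT-cG(T)}).
\]
On $\Gamma$, the function $\log(1-\lambda(z))$ is $\log(z-h)$ plus a function holomorphic in the rectangle. The latter contributes $O(e^{(h-\eta)T})$. Collapsing $\Gamma$ onto the cut $[h-\eta,h]$ shows that the former contributes
\[
\int_{h-\eta}^h\frac{e^{yT}}y\,dy+O(e^{(h-\eta)T})=\li(e^{hT})+O(e^{(h-\eta)T}).
\]
This completes the proof of parts (i) and (ii) of Theorem~\ref{thm:error}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:error}(iii)]
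Again write $x=n/T$ and $r=r(x)$. The derivative of $TH(n/T)$ with respect to $T$ is $r$. So Theorem~\ref{thm:main} gives $B_n(T-1)=(e^{-r}+o(1))B_n(T)$. Thus at least $cB_n(T)\asymp e^{TH(x)}T^{-3/2}$ of the geodesics have length in $[T-1,T)$.

A geodesic that contains a saddle connection longer than $R$ can be rotated to begin with it. By \eqref{eq:trace} and \eqref{eq:trivial}, the number of such geodesics counted by $B_n(T)$ is at most
\[
Ce^{rT}\lambda(r)^n\sum_{\ell(s)>R}e^{-r\ell(s)}\le Ce^{TH(x)-rR/2}.
\]
This is $o(B_n(T))$ for $R=(4/r)\log T$. The length of any other geodesic is determined by how often it uses each of the $O(R^2)$ saddle connections of length at most $R$. So these geodesics have at most $(n+1)^{CR^2}\le e^{C(\log T)^3}$ different lengths, and the first assertion follows from the pigeonhole principle.

Each such length produces a jump in the counting functions, which a continuous main term cannot follow. For $\#\Prim(T)$ take $n=\lfloor\Lambda T\rfloor$, so that $B_n(T)\asymp\#\Prim(T)/\sqrt T$.
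\end{proof}

\begin{remark}
On a square-tiled surface the squared lengths of saddle connections are sums of two integer squares. By Landau's theorem, only $O(R^2/\sqrt{\log R})$ different lengths are at most $R$. The same proof then gives jumps of relative size $\exp(-C(\log T)^3/\sqrt{\log\log T})$. So \eqref{eq:error} with $G(T)=(\log T)^3$ is false for some surfaces.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:edge}]
Define $\Lambda$ and $\sigma$ as in Lemma~\ref{lem:const}. They agree with the constants of Theorem~\ref{thm:can}, by uniqueness of the limit there.

Suppose first that $|u|\le\log T$, and put $x=\Lambda+u/\sqrt T$. By Theorem~\ref{thm:error}(i), the quantity $hTe^{-hT}\#\Prim(T)$ has a complete expansion in powers of $1/T$ with leading term $1$. We divide the expansion of Theorem~\ref{thm:main} by that of $\#\Prim(T)$, and expand the $C_j(x)$ and
\[
T(H(x)-h)=-\frac{u^2}{2\sigma^2}+\frac{H'''(\Lambda)u^3}{6\sqrt T}+\cdots
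\]
by Taylor's theorem. Since $hC_0(\Lambda)=(2\pi\sigma^2)^{-1/2}$, this gives the stated series, with error $O(\varphi(u)(1+|u|)^{3N}T^{-N/2})$. It also gives
\[
p_1(u)=\frac{H'''(\Lambda)}6u^3+\frac{C_0'(\Lambda)}{C_0(\Lambda)}u,
\]
and Lemma~\ref{lem:const} puts this in the required form.

Now suppose that $|u|>\log T$. We may assume that $n\le\Lambda_+T$. Use \eqref{eq:chernoff} with $r=h\pm\eta\log T/\sqrt T$, taking the sign of $u$. For small fixed $\eta>0$,
\[
rT+nP(r)\le hT-\frac\eta\Lambda(\log T)^2+C\eta^2(\log T)^2\le hT-c(\log T)^2 .
\]
So in this range both sides of the expansion are smaller than every power of $T$.

Finally, the values of $u$ are spaced $T^{-1/2}$ apart. Hence $\sqrt T$ times the uniform error in Theorem~\ref{thm:can} converges to $\max|p_1\varphi|>0$.
\end{proof}

\appendix

\section{The range of ratios and the constants}

\begin{lemma}\label{lem:const}
The function $-P'$ is a decreasing bijection from $(0,\infty)$ onto $(1/\Lambda_+,\infty)$, and $P$ has a unique zero $h$. The functions $r(x)$ and $H(x)$ are real-analytic and positive on $(0,\Lambda_+)$, and $H-xH'=r$. If we set $\Lambda=-1/P'(h)$ and $\sigma^2=\Lambda^3P''(h)$, then
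\[
H(\Lambda)=h,\qquad H'(\Lambda)=0,\qquad H''(\Lambda)=-\frac1{\sigma^2},\qquad
\frac{C_0'(\Lambda)}{C_0(\Lambda)}=-\frac{\sigma^2H'''(\Lambda)}2-\frac\Lambda{h\sigma^2}.
\]
\end{lemma}

\begin{proof}
The lower bound in \eqref{eq:rankone} is uniform for $0<r\le1$. So $\lambda(r)^p\ge c\sum_se^{-r\ell(s)}\to\infty$ as $r\to0$, and convexity gives $P'(r)\to-\infty$.

Considering the powers of a single closed path shows that $P(r)\ge-r/\Lambda_+$. Every closed path has $\ell(w)\ge m(w)/\Lambda_+$, so $P(r)\le P(1)-(r-1)/\Lambda_+$ for $r\ge1$. By convexity, $P'(r)\to-1/\Lambda_+$ as $r\to\infty$. As $P''>0$, the claims about $P$ follow, and $r(x)$ is analytic. We also get $H(x)\ge r(x)(1-x/\Lambda_+)>0$.

Differentiating the definitions gives
\[
H'=P(r),\qquad H''=-\frac1{x^3P''(r)},\qquad r'=-xH'',\qquad C_0=\frac1r\sqrt{\frac{-H''}{2\pi}} .
\]
Evaluating at $x=\Lambda$, where $r=h$, gives the remaining identities.
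\end{proof}

\end{document}
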